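\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[The 4-canonical map of 3-folds]{The 4-canonical map of minimal 3-folds which are Gorenstein or have geometric genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\lsgeq}{\succcurlyeq}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $X$ be a minimal 3-fold of general type which has $p_g\geq 4$ or is Gorenstein. We prove that its 4-canonical map is non-birational exactly when $X$ is fibred by $(1,2)$-surfaces, or its canonical model is a hypersurface of degree $10$ in $\bP(1,1,1,1,5)$ or of degree $18$ in $\bP(1,1,2,3,9)$. For regular Gorenstein $X$ this happens exactly when $K_X^3=\frac43p_g-\frac{10}3$.
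\end{abstract}
\maketitle

\section{\bf Introduction}

The ground field is $\bC$, and $\varphi_m$ stands for the $m$-canonical map. A surface of general type is a {\it $(j_1,j_2)$-surface} if its minimal model has $K^2=j_1$ and $p_g=j_2$. By Bombieri \cite{Bom}, the surfaces of general type with non-birational $\varphi_4$ are precisely the $(1,2)$-surfaces. Hence $\varphi_4$ is non-birational on every 3-fold which is {\it fibred by $(1,2)$-surfaces}, meaning that some smooth model has a fibration onto a curve with such a general fibre. One would like to know all other causes of non-birationality.

There are two large classes of minimal 3-folds of general type on which $\varphi_5$ is birational, so that $\varphi_4$ is the next map to understand: those with $p_g\geq4$ \cite{IJM} and the Gorenstein ones \cite{CCZ}. Earlier work on $\varphi_4$ in these classes is collected below.
\medskip

\centerline{\underline{Table 1}}
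\medskip
\begin{center}
\begin{tabular}{l|l}
\hline\hline
$p_g\geq5$ & $\varphi_4$ is non-birational if and only if $X$ is fibred by\\
& $(1,2)$-surfaces (Chen--Hu \cite{CH}, building on \cite{MZ});\\
\hline
$p_g=4$ & four possible structures (Theorem 0);\\
\hline
Gorenstein & criteria under further hypotheses (see \cite{C99}).\\
\hline\hline
\end{tabular}
\end{center}
\medskip

\noindent{\bf Theorem 0} (M. Chen and Q. Zhang, as stated in \cite[Theorem 1.1]{CZ}). {\em For a minimal 3-fold $X$ of general type with $p_g=4$, the non-birationality of $\varphi_4$ amounts to one of these conditions:
\begin{itemize}
\item[(a)] $K_X^3=2$ and $\varphi_1$ has degree $2$ onto $\bP^3$;
\item[(b)] $X$ has a family of genus $2$ curves of canonical degree $1$;
\item[(c)] $\varphi_1$ fibres $X$ over a cubic surface in genus $2$ curves of canonical degree $6/5$;
\item[(d)] $\varphi_1$ fibres $X$ over the quadric cone in genus $2$ curves $C$ of canonical degree $4/3$, and, on the surface $F$ over a general line, $|K_F-C|$ consists of one divisor, whose horizontal part is reduced and irreducible.
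\end{itemize}}

The existence of (c) and (d) is left open in \cite[Remark 1.5]{CZ}. We replace this list by an explicit classification, which also corrects it. For Gorenstein 3-folds we remove the hypothesis on $p_g$ altogether.

\begin{thm}\label{main}
Let $X$ be a minimal projective 3-fold of general type. Assume that $p_g(X)\geq4$ or that $X$ is Gorenstein. Then $\varphi_4$ is {\bf not} birational if and only if one of the following holds:
\begin{itemize}
\item[(1)] $X$ is fibred by $(1,2)$-surfaces;
\item[(2)] the canonical model of $X$ is a hypersurface
$$X_{10}=\{w^2=f_{10}(x_0,x_1,x_2,x_3)\}\subset\bP(1,1,1,1,5);$$
\item[(3)] the canonical model of $X$ is a hypersurface
$$X_{18}=\{w^2=f_{18}(x_0,x_1,y,z)\}\subset\bP(1,1,2,3,9).$$
\end{itemize}
The three cases occur and exclude each other. In case (3) one has $p_g=4$ and $K_X^3=\frac83$, so $X$ is not Gorenstein.
\end{thm}

For Gorenstein 3-folds the proof also gives a numerical criterion.

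\begin{cor}\label{num}
Let $X$ be a Gorenstein minimal projective 3-fold of general type.
\begin{itemize}
\item[(1)] If $\varphi_4$ is not birational, then $K_X^3=\frac43\chi(\omega_X)+2q(X)-2$.
\item[(2)] If $q(X)=0$, then $\varphi_4$ is not birational if and only if $X$ lies on the Noether line $K_X^3=\frac43p_g(X)-\frac{10}3$.
\end{itemize}
\end{cor}

For Gorenstein {\it simple} fibrations in $(1,2)$-surfaces over $\bP^1$, the equality is due to Coughlan and Pignatelli \cite{CP}. The ``if'' part of (2) comes from \cite{CHPZ} and \cite{CZ}.

\begin{exmp}\label{ex}
(1) The hypersurface $w^2=x_0^{18}+x_1^{18}+y^9+z^6$ in $\bP(1,1,2,3,9)$ has $K=\OO(2)$. Its only singularities are two terminal points $\frac13(1,1,2)$. It realizes Theorem \ref{main}(3).

(2) Theorem \ref{main} does not extend to non-Gorenstein 3-folds with $p_g=3$. One counterexample is $X_{12}\subset\bP(1,1,1,2,6)$, see \cite[Example 3.1]{CH}. Two more are
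\begin{align*}
X_{26}&=\{w^2=x^{26}+y_0^{13}+y_1^{13}+xz^5\}\subset\bP(1,2,2,5,13),\\
X_{42}&=\{w^2=x^{42}+y^{21}+z^7+u^6\}\subset\bP(1,2,6,7,21).
\end{align*}
The first has $K=\OO(3)$, $K^3=\frac{27}{10}$ and singularities of types $\frac12(1,1,1)$, $\frac15(2,2,3)$. The second has $K=\OO(5)$, $K^3=\frac{125}{42}$ and singularities of types $\frac12(1,1,1)$, $\frac13(1,1,2)$, $\frac17(1,2,6)$. Both are terminal with $p_g=3$, and $\varphi_4$ is not birational because $w$ does not appear in $H^0(4K)$. Neither is fibred by $(1,2)$-surfaces (see \ref{end}).
\end{exmp}

\begin{rem}\label{corr}
The 3-folds $X_{18}$ satisfy the first half of (d) but not the second. Indeed, the fixed part of the canonical system gives a member of $|K_F-C|$ which cuts on $C$ the divisor over $z=\infty$. As the coefficient of $z^6$ in $f_{18}$ is a constant, the horizontal part is either two sections or twice a section. So $X_{18}$ is missing from Theorem 0. It is lost in \cite[Lemma 3.10]{CZ}, which discards these configurations and which we do not use. On the other hand, (c) and (d) do imply non-birationality \cite[Propositions 3.12, 3.13]{CZ}, so by Theorem \ref{main} and Lemma \ref{cover} neither occurs as stated. All references to \cite{CZ} are to the arXiv text.
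\end{rem}

Our notation is as follows:
\begin{itemize}
\item[$\diamond$] $\sim$ is linear equivalence and $\equiv$ is numerical equivalence;
\item[$\diamond$] $|D_1|\lsgeq|D_2|$ says that $|D_1|$ contains $|D_2|$ plus a fixed effective divisor;
\item[$\diamond$] $P_m=h^0(X,mK_X)$.
\end{itemize}

\section{\bf Preliminaries}

\subsection{Set up}\label{setup}
Let $X$ be a minimal projective 3-fold of general type, with $\bQ$-factorial terminal singularities, and let $X_c$ be its canonical model. Let $\pi:X'\to X$ be a resolution, which we replace by a higher one when needed, and let $\rho:X'\to X_c$ be the induced map. Write $K_{X'}=\pi^*K_X+E_\pi$.

If $p_g(X)\geq2$, we assume that the moving part $|M|$ of $|K_{X'}|$ is free. We represent $\pi^*K_X$ by the $\bQ$-divisor
$$\pi^*K_X=M+E',\qquad E'\geq0,$$
where $M$ is a general member and $E'+E_\pi$ is the fixed part of $|K_{X'}|$. The support of $M+E'+E_\pi$ is assumed to have simple normal crossings. Let $\Sigma$ be the canonical image and $d_1=\dim\Sigma$.

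A {\it moving surface} $F\subset X'$ is an irreducible general member of a free linear system, or a general fibre of a fibration onto a curve. It is smooth and of general type. We write $\sigma:F\to F_0$ for the map to its minimal model, $L_F=\pi^*K_X|_F$ and $F_X=\pi(F)$.

\subsection{Technical inequalities}
The first lemma is a standard consequence of adjunction (compare \cite[Corollary 2.5]{CZ}).

\begin{lem}\label{adj}
Let $F$ be a moving surface.
\begin{itemize}
\item[(1)] $\sigma^*K_{F_0}=L_F+W$ with $W\geq0$.
\item[(2)] $\pi^*(K_X+F_X)|_F\equiv\sigma^*K_{F_0}+V$ with $V\geq0$.
\item[(3)] If $\pi^*K_X\equiv\mu F+D$, where $\mu>0$ and $D\geq0$ does not contain $F$, then
$$\Big(1+\frac1\mu\Big)L_F\equiv\sigma^*K_{F_0}+\frac1\mu\,\pi^*(\pi_*D)|_F+V.$$
\end{itemize}
\end{lem}
\begin{proof}
Since $L_F$ is nef and $K_F-L_F$ is effective, (1) follows from the Zariski decomposition of $K_F$. For (2), let $F_1$ be the minimal resolution of the normalization of $F_X$. The different is effective, so $K_X+F_X$ pulls back to $K_{F_1}$ plus an effective $\bQ$-divisor. Now use the factorization $F\to F_1\to F_0$. Finally, (3) follows from (2) and $K_X\equiv\mu F_X+\pi_*D$.
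\end{proof}

The second lemma will control the equality case of a vanishing argument.

\begin{lem}\label{enlarge}
Let $S$ be a smooth projective surface fibred over a curve, with general fibre $C$. Let $L\equiv eC+\Delta$ be a nef $\bQ$-divisor with $\Delta\geq0$ and $L\cdot\Delta>0$. For each $\varepsilon>0$ there is a $\bQ$-divisor $0\leq\Delta'\leq\varepsilon\Delta$ such that $L+\Delta'$ is nef and $\Delta'\cdot C>0$.
\end{lem}
\begin{proof}
Take a connected component $\Theta$ of $\Delta$ with $0<L\cdot\Theta=eC\cdot\Theta+\Theta^2$. By Zariski's lemma $\Theta$ is not vertical. So it contains a chain of distinct curves $\gamma_0,\dots,\gamma_n$, with consecutive ones meeting, such that $L\cdot\gamma_0>0$ and $C\cdot\gamma_n>0$. Put $L_0=L$. If $L_i$ is nef and positive on $\gamma_i$, then $L_{i+1}=L_i+\varepsilon_i\gamma_i$ is nef for small rational $\varepsilon_i>0$, and it is positive on $\gamma_{i+1}$ when $i<n$. Take $\Delta'=\sum\varepsilon_i\gamma_i$.
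\end{proof}

\subsection{Other required results}
``Vanishing'' always refers to the Kawamata--Viehweg theorem.

\begin{thm}\label{surf}
Let $F$ be a smooth surface of general type.
\begin{itemize}
\item[(1)] {\rm(\cite{Bom}, \cite[Chapter VII]{BHPV})} Unless $F$ is a $(1,2)$- or a $(2,3)$-surface, $|3K_F|$ is birational. For a $(2,3)$-surface, $|3K_F|$ has degree $2$ onto a rational surface and $|4K_F|$ is birational. A $(1,2)$-surface is regular, with canonical model $\{w^2=f_{10}\}\subset\bP(1,1,2,5)$.
\item[(2)] {\rm(\cite[Lemma 2.5]{EXP3})} If $F$ is not a $(1,2)$-surface, then $\sigma^*K_{F_0}\cdot C\geq2$ for every curve $C$ through a very general point.
\item[(3)] {\rm(see \cite{Cil})} If $p_g(F)>0$, then $|2K_{F_0}|$ is free.
\item[(4)] {\rm(\cite[Theorem A]{KaE})} If $F$ is a moving surface in $X'$, then $H^0(2K_{X'}+2F)\to H^0(2K_F)$ is surjective.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Corollary 3.3, Theorem 3.17, Lemmas 3.4--3.6 and their proofs]{CZ}}]\label{old}
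Assume that $p_g(X)=4$ and that $\varphi_4$ is not birational.
\begin{itemize}
\item[(1)] If $d_1=1$, then $X$ is fibred by $(1,2)$-surfaces.
\item[(2)] If $d_1=3$, then $K_X^3=M^3=2$.
\item[(3)] If $d_1=2$, let $C$ be a general fibre of the Stein factorization of $X'\to\Sigma$. Then $g(C)=2$, $\pi^*K_X\cdot C\geq1$, and $\varphi_4|_C$ is not birational.
\end{itemize}
\end{thm}

A coherent sheaf $\cF$ on an abelian variety $A$ is {\it $IT_0$} if $H^i(\cF\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\Pic^0(A)$.

\begin{thm}[{\cite[Proposition 2.13]{PP}}]\label{it}
If $\cF$ is $IT_0$, then
$$\bigoplus_{\alpha\in\Omega}H^0(\cF\otimes\alpha)\otimes\alpha^{-1}\longrightarrow\cF$$
is surjective for every dense open $\Omega\subset\Pic^0(A)$. In particular $h^0(\cF)=\chi(\cF)>0$ if $\cF\neq0$.
\end{thm}

If $X$ is Gorenstein, then so is $X_c$, and $X$ is locally factorial \cite[Lemma 5.1]{Ka88}. Moreover, Miyaoka's inequality \cite{Miy} and Riemann--Roch give (see \cite{CCZ})
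\begin{equation}\label{RR}
\begin{gathered}
\chi(\omega_X)>0,\\
P_m=\tfrac1{12}m(m-1)(2m-1)K_X^3+(2m-1)\chi(\omega_X)\quad(m\geq2).
\end{gathered}
\end{equation}
Riemann--Roch also shows that $K_X\cdot D^2$ is even for each divisor $D$ on such an $X$.

\section{\bf Proof of the main theorem}

In Parts one, two and three we assume:
\begin{itemize}
\item[$(*)$] {\it $\varphi_4$ is not birational and $X$ is not fibred by $(1,2)$-surfaces.}
\end{itemize}

\subsection{Part one. $p_g=4$}\hfill

By Theorem \ref{old}(1) we have $d_1\geq2$.

Suppose $d_1=3$ (this case goes back to Kobayashi \cite{Kob}). Let $S\in|M|$ be general. From $K_X^3=M^3$ we get $L_S^2=L_S\cdot M|_S=(M|_S)^2$, so $E'|_S=0$ by the Hodge index theorem. The support of $S+E'$ is connected, being the preimage of an ample divisor on $X_c$. Hence $E'=0$. Thus $|K_{X_c}|$ is free and defines a finite double cover of $\bP^3$. By the ramification formula the branch surface has degree $10$, so $X_c$ is an $X_{10}$.

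For the rest of this part let $d_1=2$. We may assume that $X'\to\Sigma$ factors through a fibration $f:X'\to\Gamma$ onto a smooth surface, with general fibre $C$ of genus $2$. We may also assume that the fibrewise hyperelliptic involution $\tau$ is biregular on $X'$. Write $M=f^*H$, so that $h^0(H)=4$, and set
$$e=H^2\geq2,\qquad \xi=\pi^*K_X\cdot C\geq1.$$
Take a general $B\in|H|$ and put $S=f^{-1}(B)$ and $\Delta=E'|_S$. The $\bQ$-divisor $L=L_S\equiv eC+\Delta$ is $\tau$-invariant. Vanishing gives
\begin{equation}\label{res}
|4K_{X'}|\big|_S\lsgeq|K_{X'}+\roundup{2\pi^*K_X}+S|\big|_S\lsgeq|K_S+\roundup{2L}|.
\end{equation}

\begin{lem}\label{bound}
One has $\varphi_4\circ\tau=\varphi_4$ and $(2-\frac1e)\xi\leq2$. If equality holds, then $L\cdot\Delta=0$.
\end{lem}
\begin{proof}
Let $0\leq\Delta'\leq\frac1e\Delta$ be such that $Q=(2-\frac1e)L+\Delta'$ is nef. Then $Q$ is big and $Q\equiv2L-\frac1e\Delta+\Delta'-C$. By vanishing and \eqref{res},
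$$|4K_{X'}|\big|_C\lsgeq|K_C+D|,\qquad D=\roundup{(2-\tfrac1e)\Delta+\Delta'}|_C\geq0.$$
Since $\varphi_4|_C$ is not birational, it is the hyperelliptic quotient, and $Q\cdot C\leq\deg D\leq2$. Taking $\Delta'=0$ gives the inequality. If $L\cdot\Delta>0$, Lemma \ref{enlarge} provides an admissible $\Delta'$ with $\Delta'\cdot C>0$, so the inequality is strict.
\end{proof}

In the case $\xi=1$ of the next lemma we adapt the study of the horizontal exceptional divisor in Chen--Hu \cite{CH}.

\begin{lem}\label{quadric}
The curve $B$ is rational, $e=2$, and $\Gamma$ maps birationally onto the quadric $\Sigma$.
\end{lem}
\begin{proof}
If $B\cong\bP^1$, then $q(\Gamma)=0$ and $4=h^0(H)=e+2$. So only the first claim needs proof.

{\bf Case 1. $\xi>1$.} Under $\tau$, the bundle $\cF=(f|_S)_*\OO_S(K_S+\roundup{2L})$ splits into eigenbundles $\cF^+\oplus\cF^-$. As $\roundup{2L}\cdot C\geq3$, the divisor $K_S+\roundup{2L}$ is very ample on $C$, so both summands are nonzero. By vanishing, $H^1(B,\cF\otimes\alpha)=0$ for all $\alpha\in\Pic^0(B)$. If $g(B)>0$, then $\cF^+$ and $\cF^-$ are $IT_0$ sheaves on the Jacobian of $B$, and each has a nonzero section by Theorem \ref{it}. The ratio of these sections is anti-invariant. By \eqref{res} this contradicts $\varphi_4\circ\tau=\varphi_4$.

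If $\xi=1$, then $E_\pi\cdot C=1$. We fix a $\pi$-exceptional prime divisor $E$ with $E\cdot C>0$.

{\bf Case 2. $\xi=1$ and $\pi(E)$ is a point.} Lemma \ref{adj}(3) gives $2L\equiv\sigma^*K_{S_0}+V'$ with $V'\geq0$. Since $p_g(S)\geq3$, we have $\sigma^*K_{S_0}\cdot C\geq2$, so $V'$ is vertical. Let $\gamma\subset E\cap S$ be a curve dominating $B$. Then $0=2L\cdot\gamma\geq\sigma^*K_{S_0}\cdot\gamma$. Hence $\gamma$ is rational, and so is $B$.

{\bf Case 3. $\xi=1$ and $\pi(E)$ is a curve.} At a general point of $\pi(E)$ the 3-fold $X$ is smooth, so the discrepancy of $E$ is a positive integer. It must be $1$, and $E\cdot C=1$. Thus $f|_E$ is birational, and $E$ is the divisor obtained by blowing up $\pi(E)$. Let $\ell$ be a general fibre of $E\to\pi(E)$.

Let $b$ be the coefficient of $E$ in $E'$. It is the multiplicity of a general member of $|K_X|$ along $\pi(E)$. On the blow-up, the transform of $|K_X|$ therefore cuts a system of degree $b$ on $\ell$. Hence $M\cdot\ell\leq b\leq E'\cdot C=1$. Since $M|_E$ is big, $M\cdot\ell=1$.

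After blowing up $\Gamma$, the curves $f(\ell)$ are the fibres of a fibration $\Gamma\to T$, and $B\cdot f(\ell)=1$. So $B\cong T$. Suppose $g(T)>0$. Then $X\dashrightarrow T$ is a morphism, as $X$ has rational singularities. For a general fibre $F$ of $X'\to T$, Lemma \ref{adj}(2) gives $\sigma^*K_{F_0}\cdot C\leq\xi=1$. By Theorem \ref{surf}(2), $F$ is a $(1,2)$-surface, against $(*)$.
\end{proof}

\begin{lem}\label{cone}
The quadric $\Sigma$ is a cone.
\end{lem}
\begin{proof}
Otherwise the two rulings give moving surfaces $F,F'$ with $M\sim F+F'$ and $F'|_F=C$.

If $\xi>1$, apply vanishing on $X'$ and then on $F$. The restriction of $|K_{X'}+\roundup{2\pi^*K_X}+F'+F|$ to $C$ contains a system $|K_C+D|$ with $\deg D\geq2\xi>2$. So $\varphi_4|_C$ is birational, a contradiction.

If $\xi=1$, we may label the rulings so that $F$ contains a curve $\gamma$ with $L_F\cdot\gamma=0$ and $C\cdot\gamma>0$. In Case 2 above, take a horizontal component of $E\cap F$. In Case 3, take $\gamma=\ell$, which maps onto a line of $\Sigma$. Lemma \ref{adj}(3), with $D=F'+E'$, gives
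$$2L_F\equiv\sigma^*K_{F_0}+C+V',\qquad V'\geq0.$$
By $(*)$ we have $\sigma^*K_{F_0}\cdot C\geq2$, so $V'$ is vertical. Intersecting with $\gamma$ gives $0\geq C\cdot\gamma$, a contradiction.
\end{proof}

Let $F$ be the moving surface over a general line of the cone. Then $M\sim2F+N$ with $N\geq0$, and $M|_F\sim C$. Put $G=\rho(F)$.

\begin{prop}\label{half}
One has $\xi=\frac43$, $K_X^3=\frac83$ and $K_{X_c}\sim2G$.
\end{prop}
\begin{proof}
Lemma \ref{adj}(3) and $(*)$ give $\frac32\xi\geq\sigma^*K_{F_0}\cdot C\geq2$. So equality holds in Lemma \ref{bound}. Thus $\xi=\frac43$ and
$$(\pi^*K_X)^2\cdot M=L^2=2\xi=\pi^*K_X\cdot M^2.$$
The Hodge inequality $K_X^3\,(\pi^*K_X\cdot M^2)\leq((\pi^*K_X)^2\cdot M)^2$ yields $K_X^3\leq\frac83$. On the other hand $L_F^2\geq L_F\cdot C=\frac43$, and
$$K_X^3=2L_F^2+(\pi^*K_X)^2\cdot(N+E').$$
Hence $K_X^3=\frac83$ and $N+E'$ is $\rho$-exceptional. Pushing forward $K_{X'}\sim2F+N+E'+E_\pi$ finishes the proof.
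\end{proof}

We now compute the half-canonical ring
$$R=\bigoplus_{n\geq0}H^0(X_c,nG).$$
It is a finitely generated normal domain with $\operatorname{Proj}R=X_c$. Let $x_0,x_1\in R_1$ be general sections defining the pencil of lines of $\Sigma$. Let $y\in R_2$ and $u\in R_6$ be general.

\begin{lem}\label{param}
The sections $x_0,x_1,y,u$ have no common zero on $X_c$.
\end{lem}
\begin{proof}
The divisors of $x_1$ and $y$ are $\bQ$-Cartier and have no common component. Their intersection is therefore purely one-dimensional. It contains a curve $\rho(C)$, and its $G$-degree is $2G^3=\frac23=G\cdot\rho(C)$. So it equals $\rho(C)$. As $x_0$ has finitely many zeros on $\rho(C)$, it suffices to show that $|6G|=|3K_{X_c}|$ has no base point on this curve.

By Theorem \ref{surf}(3) and (4),
$$|3K_{X'}|\big|_F\lsgeq|2K_{X'}+2F|\big|_F\lsgeq|2\sigma^*K_{F_0}|,$$
and the last system is free, of degree at least $4$ on $C$. So the effective $\bQ$-divisors $\rho^*D|_C$, for $D\in|3K_{X_c}|$, have a moving part of degree at least $4$. Their total degree is $3\xi=4$, so they have no fixed point.
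\end{proof}

\begin{prop}\label{ring}
The canonical model $X_c$ is an $X_{18}$.
\end{prop}
\begin{proof}
By Lemma \ref{param}, $R$ is finite over the polynomial ring $\mathcal P=\bC[x_0,x_1,y,u]$, of rank $12G^3=4$. Outside a subset of codimension at least two, $\operatorname{Spec}R$ is a $\mathbb G_m$-bundle over the smooth locus of $X_c$. Hence its canonical module is
$$\omega_R=\bigoplus_{n\in\mathbb Z}H^0(X_c,K_{X_c}+nG)\cong R(2).$$

The involution $\tau$ is biregular on $X_c$ and preserves each member of the pencil. It therefore acts on $R$, fixing $x_0$ and $x_1$, and on $\omega_R$. Since $\varphi_4\circ\tau=\varphi_4$, it acts by scalars on $R_8$ and on $(\omega_R)_6$. The first scalar is $1$, as $x_0^8$ is fixed. So $y$ and $u$ are fixed as well. The second scalar is $-1$. Indeed, $X'/\tau$ is uniruled, so $\tau=-1$ on $H^0(K_{X_c})$, hence on $x_0^6H^0(K_{X_c})$.

The invariant ring $R^+$ is normal, of rank $2$ over $\mathcal P$. Its trace zero part is a graded reflexive $\mathcal P$-module of rank one, hence free. Thus
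$$R^+=\mathcal P\oplus\mathcal Pz,\qquad z^2=g\in\mathcal P,$$
with $z$ homogeneous of some degree $d$. The form $dx_0\wedge dx_1\wedge dy\wedge du/z$ generates $\omega_{R^+}$. It pulls back to a nonzero invariant element $\eta\in(\omega_R)_{10-d}$. If $d\geq4$, then $x_0^{d-4}\eta$ is a nonzero invariant element of $(\omega_R)_6$, which is impossible. So $d\leq3$.

By Lemma \ref{quadric}, the field $\bC(\Sigma)=\bC(x_1/x_0,y/x_0^2)$ is algebraically closed in $\bC(X)$. It does not contain $z/x_0^d$, so $g$ must involve $u$. Therefore $d=3$ and $g=cu+g_6(x_0,x_1,y)$ with $c\in\bC^*$. This shows that $R^+=\bC[x_0,x_1,y,z]$ is a polynomial ring with weights $1,1,2,3$.

In the same way $R=R^+\oplus R^+w$ with $w^2\in R^+$. Then $\omega_R\cong R(\deg w-7)$, so $\deg w=9$.
\end{proof}

\subsection{Part two. $X$ is Gorenstein and $q>0$}\hfill

Here we use the generic vanishing method of Chen--Hacon \cite{CHa} and Pareschi--Popa \cite{PP}. When the Albanese fibres have dimension at most one, the result is already in \cite{Tir,JS}.

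\begin{prop}\label{irr}
No Gorenstein $X$ with $q(X)>0$ satisfies $(*)$.
\end{prop}
\begin{proof}
Let $a:X\to A$ be the Albanese morphism.

Suppose first that $T=a(X)$ is a curve of genus at least $2$. The bundle $a_*\omega_{X/T}^4$ is nef \cite{Ka82}, so $H^1(T,a_*\omega_X^4(-t_1-t_2))=0$ for all $t_1,t_2\in T$. Hence $\varphi_4$ separates general fibres and induces their 4-canonical maps. By Theorem \ref{surf}(1) this contradicts $(*)$.

In the remaining cases $R^2a_*\omega_X$ is zero, or $A$ is an elliptic curve and $R^2a_*\omega_X=\OO_A$ \cite{Kol}. For general $\alpha\in\Pic^0(A)$, the sheaves $R^ja_*\omega_X\otimes\alpha$ have no higher cohomology \cite{Hac}. Therefore
$$h^0(K_X+\alpha)=\chi(\omega_X)+h^0(R^1a_*\omega_X\otimes\alpha)>0.$$
So there is a dense open $U\subset X$ such that, for each $x\in U$, the system $|K_X+\alpha|$ is free at $x$ for general $\alpha$. Writing an arbitrary $\alpha$ as a sum of three general ones, we see that $|3K_X+\alpha|$ is free at $x$ for every $\alpha$.

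By vanishing, $a_*\omega_X^m$ is $IT_0$ for $m\geq2$. For $x\in U$, the exact sequence
$$0\to a_*(\omega_X^3\otimes\mathcal I_x)\to a_*\omega_X^3\to\bC_{a(x)}\to0$$
then shows that $a_*(\omega_X^3\otimes\mathcal I_x)$ is $IT_0$. Suppose that some local section of this sheaf is nonzero at a point $x'\in U$. By Theorem \ref{it} we can choose $\alpha$ such that $|K_X-\alpha|$ is free at $x'$ and some section of $3K_X+\alpha$ vanishes at $x$ but not at $x'$. Multiplying sections, we find that $\varphi_4$ separates $x$ and $x'$.

Thus, on a dense open set, $\varphi_4$ can only identify points which lie in one fibre of $a$ and are identified by its tricanonical map. By $(*)$ and Theorem \ref{surf}(1), the general fibre is a $(2,3)$-surface, and $\varphi_4\circ\tau=\varphi_4$ for the fibrewise tricanonical involution $\tau$. The 4-canonical map of the fibre is birational, so both eigensheaves of $\tau$ in $a_*\omega_X^4$ are nonzero. They are $IT_0$, so both have nonzero sections. This contradicts $\varphi_4\circ\tau=\varphi_4$.
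\end{proof}

\subsection{Part three. $X$ is Gorenstein and $q=0$}\hfill

Now $p_g(X)\geq\chi(\omega_X)+1\geq2$. We first produce an involution, and then show that it forces $p_g(X)\geq4$.

\begin{prop}\label{two}
The map $\varphi_4$ has degree $2$ and its image is uniruled.
\end{prop}
\begin{proof}
Put $D=\pi^*K_X$, a nef and big Cartier divisor.

{\bf Case 1. $|2K_X|$ is composed with a pencil} (compare \cite{CCZ}). The pencil is rational, and $|K_X|$ is composed with it too. Let $F$ be its general fibre on $X'$. By \eqref{RR}, $2K_X\sim nF_X+Z$ with $Z\geq0$ and $n=P_2-1\geq\frac12K_X^3+2$. Hence
$$4K_X^3\geq2n\,K_X^2\cdot F_X\geq n^2\,K_X\cdot F_X^2\geq4K_X^3\,(K_X\cdot F_X^2).$$
As $K_X\cdot F_X^2$ is even and non-negative, it is zero.

Lemma \ref{adj}(2) now gives $L_F\cdot\sigma^*K_{F_0}\leq L_F^2$. So in Lemma \ref{adj}(1) we have $L_F\cdot W=0$ and $W^2=\sigma^*K_{F_0}\cdot W\geq0$. By the Hodge index theorem $W=0$, that is, $L_F\sim\sigma^*K_{F_0}$. Vanishing gives
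$$|4K_{X'}|\big|_F\lsgeq|K_{X'}+2D+F|\big|_F\lsgeq|3\sigma^*K_{F_0}|.$$
Since $\varphi_4$ separates the fibres, the claim follows from $(*)$ and Theorem \ref{surf}(1).

{\bf Case 2. $|2K_X|$ is not composed with a pencil.} Choose $s_i,t_i\in H^0(iD)$, for $i=1,2$, such that
$$h=(s_1/t_1,\,s_2/t_2):U=\{t_1t_2\neq0\}\longrightarrow\mathbb A^2$$
is dominant. This map factors through $\varphi_4$. After adding general multiples of $t_i$ to $s_i$, the smooth curve $C^0=h^{-1}(0)$ is a general fibre. Let $C$ be its smooth completion, possibly disconnected, and let $\nu:C\to X'$ be the natural map. Every component of $C$ has genus at least $2$.

The Koszul complex of $(s_1,s_2)$ maps to $\nu_*\OO_C$, and this map is a quasi-isomorphism over $U$. Apply $R\mathcal Hom(-,\omega_{X'})[2]$ and duality for the finite morphism $\nu$. We obtain a morphism in the derived category from $\nu_*\omega_C$ to the complex
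$$\mathcal K=\big[\,\omega_{X'}\to\omega_{X'}(D)\oplus\omega_{X'}(2D)\to\omega_{X'}(3D)\,\big],$$
placed in degrees $-2,-1,0$. Over $U$ it is an isomorphism, namely the adjunction isomorphism $\omega_{C^0}\cong\omega_{X'}(3D)|_{C^0}$.

We have $H^1(\omega_{X'}(D))=H^1(\omega_{X'}(2D))=0$ by vanishing, and $h^2(\omega_{X'})=q(X)=0$. Therefore
$$H^0(\omega_{X'}(3D))\longrightarrow\mathbb H^0(X',\mathcal K)$$
is surjective. Any element of $H^0(\omega_C)$ gives a class in $\mathbb H^0(X',\mathcal K)$. So it agrees on $C^0$ with the restriction of an element of $H^0(\omega_{X'}(3D))=H^0(4K_X)$.

It follows that $\varphi_4$ separates the components of $C$, and that on each of them it is birational or is the hyperelliptic quotient. Since $h$ factors through the non-birational map $\varphi_4$, the claim follows.
\end{proof}

The next lemma uses neither $(*)$ nor $q=0$.

\begin{lem}\label{euler}
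Let $X$ be Gorenstein. Let $\tau$ be a birational involution acting on $H^0(mK_X)$ as $(-1)^m$ for $m=2,3,4$, and put $Y=X_c/\tau$. Then
$$K_X^3=\tfrac43\chi(\omega_X)-2\chi(\OO_Y).$$
\end{lem}
\begin{proof}
The involution is biregular on $X_c$. At a fixed point it acts on the fibre of the line bundle $\omega_{X_c}$ by $\pm1$. Hence $\omega_{X_c}^2$, with its natural action, descends to a line bundle $\mathcal L$ on $Y$, and $\mathcal L^3=4K_X^3$. The cohomology of $\mathcal L^n$ is the invariant part of the cohomology of $\omega_{X_c}^{2n}$.

Put $p(n)=\chi(Y,\mathcal L^n)$. By vanishing and the hypothesis, $p(1)=P_2$ and $p(2)=P_4$. The only cohomology of $\omega_{X_c}^{-2}$ is $H^3$, which is dual to $H^0(3K_X)$ and so has no invariants. Thus $p(-1)=0$. The third difference of the cubic polynomial $p$ equals $\mathcal L^3$, so
$$4K_X^3=p(2)-3p(1)+3p(0)-p(-1)=P_4-3P_2+3\chi(\OO_Y).$$
By \eqref{RR}, $P_4-3P_2=\frac{11}2K_X^3-2\chi(\omega_X)$, and the formula follows.
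\end{proof}

\begin{cor}\label{reg}
If $X$ is Gorenstein, has $q(X)=0$ and satisfies $(*)$, then $p_g(X)\geq4$.
\end{cor}
\begin{proof}
Let $\tau$ be the involution given by Proposition \ref{two}. It acts by a scalar on $H^0(4K_X)$. It acts by $-1$ on $H^0(K_X)$, because the quotient is uniruled. Multiplying by powers of a nonzero section of $K_X$, we see that it acts by $(-1)^m$ on $H^0(mK_X)$ for $m\leq4$. By Lemma \ref{euler}, the positive integer $\chi(\omega_X)$ is divisible by $3$. So $p_g(X)\geq\chi(\omega_X)+1\geq4$.
\end{proof}

\subsection{Conclusion}\label{end}\hfill

\begin{lem}\label{cover}
If $p_g(X)\geq2$ and $X$ is fibred by $(1,2)$-surfaces, then $X'$ is covered by curves $\hat C$ which satisfy $\pi^*K_X\cdot\hat C\leq1$ and are contracted by $\varphi_1$.
\end{lem}
\begin{proof}
Take for $\hat C$ the general moving canonical curves of the $(1,2)$-surfaces. By Lemma \ref{adj}(1), $M\cdot\hat C\leq\pi^*K_X\cdot\hat C\leq1$. As $|M|$ is free and $\hat C$ is not rational, $M\cdot\hat C=0$.
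\end{proof}

This justifies the last claim of Example \ref{ex}(2). On $X_{26}$ the general fibre of $\varphi_1$ is an irreducible curve of canonical degree $\frac65>1$. On $X_{42}$ we have $M\sim2F$, where $F$ is birational to a quasi-smooth surface of degree $42$ in $\bP(1,6,7,21)$, so that $p_g(F)=3$. By Lemma \ref{adj}(3) and Theorem \ref{surf}(2), curves covering $F$ have canonical degree at least $\frac43$.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Assume $(*)$. If $X$ is Gorenstein, Proposition \ref{irr} and Corollary \ref{reg} give $p_g(X)\geq4$. So this inequality holds under either hypothesis. By \cite[Theorem 1.1]{CH}, recalled in Table 1, $(*)$ is impossible for $p_g(X)\geq5$. Hence $p_g(X)=4$, and Part one shows that $X_c$ is an $X_{10}$ or an $X_{18}$.

Conversely, $\varphi_4$ is non-birational in case (1) by Theorem \ref{surf}(1). In cases (2) and (3) we have $4K_{X_c}=\OO(4)$ and $4K_{X_c}=\OO(8)$ respectively. These degrees are smaller than $\deg w$, so $\varphi_4$ is invariant under $w\mapsto-w$.

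The volumes $2$ and $\frac83$ distinguish (2) from (3). On $X_{10}$ the map $\varphi_1$ is finite. On $X_{18}$ its general fibre is a double cover of a rational curve and has canonical degree $\frac43$. This fibre is irreducible, since $X$ is not uniruled. By Lemma \ref{cover}, neither 3-fold falls under (1).

Finally, the three cases are realized by the product of a $(1,2)$-surface with a curve of genus $2$, by a smooth $X_{10}$, and by Example \ref{ex}(1).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{num}}]
(1) The formula holds for $X_{10}$. Otherwise, by Theorem \ref{main}, $X$ is fibred by $(1,2)$-surfaces over a curve $T$. The fibres are regular, so $g(T)=q(X)$. The fibrewise involution $w\mapsto-w$ satisfies the hypothesis of Lemma \ref{euler}. Its quotient $Y$ has rational singularities and is birationally fibred by rational surfaces over $T$. So $\chi(\OO_Y)=1-q(X)$, which gives the formula.

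(2) If $\varphi_4$ is not birational, then (1) and $\chi(\omega_X)\leq p_g-1$ give $K_X^3\leq\frac43p_g-\frac{10}3$. The reverse inequality is the Noether inequality for Gorenstein minimal 3-folds \cite{CC}.

Conversely, let $X$ lie on the Noether line. Since $K_X^3\geq2$, we have $p_g\geq4$. Every 3-fold on this line with $p_g\geq5$ is fibred by $(1,2)$-surfaces \cite[Theorem 1.4]{CHPZ}. It remains to treat $p_g=4$ and $K_X^3=2$. Here $d_1=1$ is impossible, since the canonical pencil would give $K_X^3\geq3L_F^2\geq3$. If $d_1=3$, then $\varphi_4$ is non-birational by \cite[Lemma 3.19]{CZ}. If $d_1=2$, then $2=K_X^3\geq2\xi$, while $\xi\geq\frac25(2g(C)-2)$ by \cite[(2.1)]{CZ}. So $\xi=1$ and $g(C)=2$, and $\varphi_4$ is non-birational by \cite[Proposition 3.13]{CZ}.
\end{proof}

We have not classified the non-Gorenstein 3-folds with $p_g\leq3$. Example \ref{ex}(2) shows that the list there must be longer.

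\begin{op}
Determine the non-Gorenstein minimal 3-folds of general type with $p_g=3$ which satisfy $(*)$. Does $X_{42}$ have the largest volume among them?
\end{op}

\end{document}
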